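\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remarks}[subsubsection]{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Scal}{\mathcal S}
\newcommand{\MM}{\mathfrak M}
\newcommand{\G}{\mathbf G}
\newcommand{\Hb}{\mathbf H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\End}{\operatorname{End}}
\newcommand{\trdeg}{\operatorname{trdeg}}
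\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[Uniform Andr\'e--Pink and the Torelli locus]{On the uniform Andr\'e--Pink conjecture over function fields and the Torelli locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subvariety of the Siegel modular variety $\A_g$, in characteristic zero or in large characteristic. We prove that a linear differential equation is a Picard--Fuchs equation for only boundedly many moving points of $X$, apart from those lying on weakly special or product subvarieties of $X$. The bound depends only on $g$, the degree of $X$ and the order of the equation. This gives a uniform Mordell--Lang theorem for Serre--Tate parameters. It also gives a uniform Andr\'e--Pink theorem in large characteristic $p$ with no hypothesis on monodromy, for prime-to-$p$ isogeny classes of any Newton polygon and for full ordinary isogeny classes up to Frobenius. For all but ten genera $g\geq5$, we deduce a uniform bound for the number of Jacobians in such a class when the abelian variety is non-isotrivial with endomorphism ring $\Z$.
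\end{abstract}

\maketitle

\section{Introduction}

We study how often an isogeny class can meet the Torelli locus, or any other subvariety of $\A_g$. We first place the question next to Oort's conjecture, then state the results and describe the method.

\subsection{The Torelli locus and the conjectures of Oort and Andr\'e--Pink}

Let $\A_g=\A_{g,\ell}$ be the moduli scheme of principally polarized abelian varieties of dimension $g$ with a level $\ell$ structure, where $\ell\geq3$ is fixed throughout. Let $\T_g\subset\A_g$ be the Torelli locus, the closure of the locus of Jacobians of smooth curves.

Coleman predicted that there are only finitely many CM Jacobians in each large genus. In Oort's formulation, $\T_g$ contains no special subvariety of positive dimension that meets the locus of Jacobians of smooth curves; see \cite{MO}. Chen, Lu and Zuo \cite{CLZ} excluded many special subvarieties of unitary and orthogonal type by bounding the unitary part of the Higgs bundle. A recent preprint of J.~Chen \cite{Chen} proves the conjecture for $g\geq1000$.

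Coleman's conjecture is a statement of Manin--Mumford type. The corresponding statement of Mordell--Lang type replaces the CM points by an isogeny class, and is the conjecture of Andr\'e, Pink and Zannier. Over $\C$ it is a theorem of Richard and Yafaev \cite{RY}. Two further questions arise. Is the number of intersection points bounded independently of the isogeny class? What remains true in characteristic $p$?

For transcendental points in characteristic zero, the first question is accessible to differential algebra, since an isogeny class lies in a differential variety of finite dimension (Buium \cite{Bu}). Uniform bounds were obtained by Freitag and Scanlon \cite{FS} for products of modular curves. The function field Zilber--Pink theorem of Pila and Scanlon \cite{PS} treats general Shimura varieties, and we claim no novelty for isogeny classes in characteristic zero.

In characteristic $p$, Lam and Shankar \cite{LS} prove an analogue of the Andr\'e--Pink--Zannier conjecture for ordinary points with big monodromy. Urbanik and Yang \cite{UY} transport functional transcendence to large characteristic, and obtain non-density theorems for special loci in the moduli of curves.

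\subsection{The main results and the idea of the proofs}

Let $K$ be a field with a derivation $\partial$. A point $x\in\A_g(K)$ is \emph{moving} if $\partial x\neq0$, that is, if the Higgs field of the abelian variety $A_x$ is non-zero. It \emph{solves} an operator $\D\in K[\partial]$ if $H^0(A_x,\Omega^1)$ has a basis annihilated by $\D$ through the Gauss--Manin connection.

A point of a subvariety $X\subset\A_g$ is \emph{exceptional} if it lies on one of the following:
\begin{itemize}
\item a weakly special subvariety of $X$ of positive dimension;
\item a product of two curves contained in $X$, inside a product of two Shimura varieties.
\end{itemize}
Only a finite set $\MM$ of Shimura varieties will be needed, and we then say \emph{$\MM$-exceptional}; see Definition \ref{exceptional}. We say that $X$ has \emph{degree at most $D$} if it is cut out in $\A_g$ by forms of degree at most $D$ in a fixed projective embedding.

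\begin{theorem}[Picard--Fuchs equations]\label{main}
Given $g$, $D$ and $\rho$, there are an integer $c$ and a finite set $\MM$ with the following property. Let $(K,\partial)$ be a differential field of characteristic $0$ or $p>c$. Let $X\subset\A_g$ be a closed subvariety of degree at most $D$ over the field $\ker\partial$, and let $\D\in K[\partial]$ be monic of order $\rho$. Then $X(K)$ contains at most $c$ moving points that solve $\D$ and are not $\MM$-exceptional.
\end{theorem}

The points counted here need not be isogenous, and their Gauss--Manin connections need not be isomorphic. This freedom allows us to treat isogenies of $p$-power degree, which do not preserve de Rham cohomology.

An ordinary abelian variety over a separably closed field $K$ of characteristic $p$ has Serre--Tate parameters $q_{ij}$ in the $\Z_p$-module $\widehat{K^\times}=\varprojlim K^\times/K^{\times p^n}$.

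\begin{theorem}[Mordell--Lang for Serre--Tate parameters]\label{ST}
Given $g$, $D$ and $\rho$, there are $c$ and $\MM$ with the following property. Let $K$ be separably closed of characteristic $p>c$. Let $X\subset\A_g$ have degree at most $D$ over $K^p$, and let $\Lambda\subset\widehat{K^\times}\otimes\Q$ be a $\Q_p$-subspace of dimension at most $\rho$. Then at most $c$ ordinary points of $X(K)\setminus X(K^p)$ have all their Serre--Tate parameters in $\Lambda$ and are not $\MM$-exceptional.
\end{theorem}

\begin{theorem}[Uniform Andr\'e--Pink]\label{AP}
Given $g$, $D$ and $h$, there are $c$ and $\MM$ with the following property. Let $k\subset\Omega$ be algebraically closed fields of characteristic $0$ or $p>c$, and let $X\subset\A_{g,k}$ have degree at most $D$.
\begin{enumerate}
\item Let $A$ be an abelian variety over $\Omega$ that cannot be defined over $k$. Consider the points $x\in X(\Omega)$ for which there is an isogeny $A\to A_x$ of degree invertible in $k$. All but at most $c$ of them are $\MM$-exceptional.
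\item Suppose that $k=\Fb$, and that $\A_g$ and $X$ are defined over $\F_q$, where $q=p^f$. Let $A$ be an ordinary abelian variety of dimension $h$ over $\Omega$. Let $\Sigma$ be the set of $x\in X(\Omega)\setminus X(k)$ such that $A_x$ is isogenous to an abelian subvariety of $A^n\times A_0$, for some $n$ and some ordinary $A_0$ over $k$. Then all but at most $fc$ orbits of $\Fr_q$ in $\Sigma$ contain an $\MM$-exceptional point.
\end{enumerate}
\end{theorem}

For the Torelli locus, the exceptional points can be controlled through their endomorphisms.

\begin{corollary}[Jacobians in an isogeny class]\label{Jac}
Let $g\geq5$, with
\[g\notin\{10,16,32,64,108,126,256,500,512,864\}.\]
There is an integer $c(g)$ with the following property. Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field of characteristic $0$ or $p>c(g)$. Assume that $A$ cannot be defined over the algebraic closure of the prime field, and that $\End(A)=\Z$.
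\begin{enumerate}
\item At most $c(g)$ smooth curves have Jacobian isogenous to $A$ by an isogeny of degree prime to the characteristic.
\item If the characteristic is positive and $A$ is ordinary, then up to Frobenius twists at most $c(g)$ smooth curves have Jacobian isogenous to $A$.
\end{enumerate}
If $g\geq1000$ is prime, the hypothesis $\End(A)=\Z$ may be weakened to the simplicity of $A$.
\end{corollary}

\begin{remarks}
(1) Both kinds of exceptional subvariety are needed in Theorem \ref{main}. For the first, take $X=\A_g$ and an isogeny class. For the second, take $X=Y\times Y'\subset\A_{g_1}\times\A_{g_2}$, fix a moving point $a$ of $Y$, and let $b$ run over the constant points of $Y'$. All the points $(a,b)$ solve one equation.

(2) We do not settle Oort's conjecture in the range $8\leq g<1000$ left open by \cite{Chen}. Our results say nothing about abelian varieties defined over $\Qb$ or $\Fb$, or about small characteristics, and the proof gives no explicit value of $c$. The preprint \cite{Chen} is used only in Corollary \ref{Jac}, for $g\geq1000$.
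\end{remarks}

The proof has two steps. In characteristic zero, the periods of all the solutions of $\D$ generate a field of transcendence degree at most $\rho$. Each solution also lies on $X$, which imposes one more algebraic relation. For sufficiently many independent solutions this contradicts the Ax--Schanuel theorem. Since there are only countably many ways for solutions to be dependent, the non-exceptional moving solutions form a countable set. The use of many copies of one equation is familiar from the proofs of geometric triviality in \cite{FS,CFN}.

The second step deduces boundedness from countability. Counterexamples of growing size, in characteristic zero or in growing characteristic, would have an uncountable ultraproduct in characteristic zero. Obtaining uniformity by compactness, and linearizing a group of finite rank by logarithmic derivatives, are ideas from the work of Buium and Hrushovski on the Mordell--Lang conjecture \cite{Bu92,Hr}.

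\subsection{Organization of the paper}
Section \ref{prelim} collects the facts needed on Shimura varieties and differential fields. Section \ref{zero} proves countability in characteristic zero, and Section \ref{uniform} deduces Theorem \ref{main}. Theorems \ref{ST} and \ref{AP} are proved in Section \ref{isog}, and Corollary \ref{Jac} in Section \ref{torelli}.

\subsection*{Notations and conventions}
We fix $\Qb\subset\C$, write $\overline\Z$ for its ring of integers, and put $R=\overline\Z[1/\ell]$. We fix a locally closed projective embedding of $\A_g$ over $\Z[1/\ell,\zeta_\ell]$, and regard $\A_g$ as a smooth $R$-scheme of relative dimension $d=g(g+1)/2$. The fields $k$, $K$ and $\Omega$ are always given with an $R$-algebra structure. Every derivation kills the image of $R$, since this image is algebraic over the prime field.

\section{Preliminaries}\label{prelim}

\subsection{Shimura varieties and exceptional points}

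Let $S\subset\A_{g,\C}$ be a special subvariety of positive dimension. It is uniformized by a domain $D^+\subset\mathscr H_g^+$ belonging to a Shimura subdatum with group $\G$, which we take to be the generic Mumford--Tate group. The decomposition $\G^{\rm ad}=\G_1\times\dots\times\G_s$ into $\Q$-simple factors gives $D^+=D_1\times\dots\times D_s$.

Choose sufficiently small congruence subgroups $\Gamma_j$ in the simply connected covers of the $\G_j$, and put $M_j=\Gamma_j\backslash D_j$. We obtain a finite morphism
\[\iota:M=M_1\times\dots\times M_s\longrightarrow\A_g\]
with image $S$. We fix one such $M$ for each $S$ and call it a \emph{split Shimura variety}. There are countably many of these. For $I\subset\{1,\dots,s\}$ we write $M_I=\prod_{j\in I}M_j$, and $I'$ for the complement of $I$.

By the theory of canonical models \cite{De}, the $M_j$, the morphism $\iota$ and all special subvarieties are defined over $\Qb$. We spread the $M_j$ and $\iota$ out over some ring $R[1/N_M]$, so that the $M_j$ are smooth with geometrically irreducible fibres and $\iota$ remains finite.

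\begin{definition}[Exceptional points]\label{exceptional}
Let $K$ be a field in which $N_M$ is invertible, and let $X\subset\A_{g,K}$ be closed. A point $x\in X(K)$ is \emph{$M$-exceptional} if, over $\overline K$, it lies on a subvariety of $X$ of one of the forms
\[\iota(M_I\times\{b\})\qquad\text{or}\qquad\iota(Y\times Y').\]
Here $I\neq\emptyset$, $b\in M_{I'}(\overline K)$, and $Y\subset M_I$, $Y'\subset M_{I'}$ are irreducible curves. The first form includes $\iota(M)$, when $I'=\emptyset$. For a set $\MM$ of split Shimura varieties, $x$ is \emph{$\MM$-exceptional} if it is $M$-exceptional for some $M\in\MM$.
\end{definition}

In the theorems it is understood that $c\geq N_M$ for all $M\in\MM$.

Let $N_1$ and $N_2$ be connected Shimura varieties with $\Q$-simple adjoint groups. A $\Q$-isomorphism between these groups may carry the first domain onto the second. In that case we call the image of its graph in $N_1\times N_2$ a \emph{modular correspondence}. Modular correspondences are special subvarieties, they are finite over both factors, and there are countably many of them.

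An \emph{arc} is a holomorphic map from a disc.

\begin{lemma}[Independence of arcs]\label{indep}
Let $N_1,\dots,N_n$ be connected Shimura varieties with $\Q$-simple adjoint groups $\G_1,\dots,\G_n$, and let $z=(z^1,\dots,z^n)$ be an arc in $\prod N_j$. Assume that:
\begin{enumerate}
\item each $z^j$ is non-constant and lies in no proper special subvariety of $N_j$;
\item for $j\neq j'$, the arc $(z^j,z^{j'})$ lies in no modular correspondence.
\end{enumerate}
Then $z$ lies in no proper weakly special subvariety.
\end{lemma}

\begin{proof}
Suppose that $z$ lies in a weakly special subvariety. Then a lift of $z$ lies in the domain of a subdatum with group $\G'\subset\prod\G_j$, and in a single orbit of $\Hb(\mathbb R)^+$, where $\Hb$ is a connected normal $\Q$-subgroup of $\G'$. The weakly special subvariety is the image of this orbit. We show that $\Hb=\prod\G_j$.

By (1), $\G'$ surjects onto $\G_j$. The image of $\Hb$ in $\G_j$ is therefore normal. It is non-trivial because $z^j$ is non-constant, so it equals $\G_j$.

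If $\Hb\neq\prod\G_j$, then by Goursat's lemma for simple Lie algebras its image in some $\G_j\times\G_{j'}$ is the graph of a $\Q$-isomorphism $\varphi$. At each point of the lifted arc, the Hodge homomorphism $(h_j,h_{j'})$ normalizes this graph. As the groups are adjoint, this forces $h_{j'}=\varphi\circ h_j$, which contradicts (2).
\end{proof}

We use the following consequence of \cite[Theorem 1.1]{MPT}.

\begin{theorem}[Mok--Pila--Tsimerman]\label{AS}
Let $N=\Gamma\backslash D^+$ be a connected Shimura variety, and let $\check D$ be the compact dual of $D^+$. Let $z$ be a non-constant arc in $N$ that lies in no proper weakly special subvariety, and let $\tau$ be a lift of $z$ to $D^+$. Then the Zariski closure of the arc $(\tau,z)$ in $\check D\times N$ has dimension at least $\dim N+1$.
\end{theorem}

\subsection{Higgs fields and Picard--Fuchs equations}

Let $(K,\partial)$ be a differential field and let $x\in\A_g(K)$. Put
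\[H_x=H^1_{\rm dR}(A_x/K),\qquad F_x=H^0(A_x,\Omega^1)\subset H_x.\]
The Gauss--Manin connection gives an additive operator $\nabla$ on $H_x$ with $\nabla(a\eta)=\partial(a)\eta+a\nabla\eta$. The Higgs field is the induced linear map $F_x\to H_x/F_x$. By the Kodaira--Spencer isomorphism, it vanishes exactly when the tangent vector $\partial x$ does.

For $\D=\partial^\rho+a_1\partial^{\rho-1}+\dots+a_\rho$, the point $x$ solves $\D$ if $F_x$ has a $K$-basis $\omega_1,\dots,\omega_g$ with
\[\nabla^\rho\omega_\alpha+a_1\nabla^{\rho-1}\omega_\alpha+\dots+a_\rho\omega_\alpha=0\qquad(1\leq\alpha\leq g).\]
A solution of a non-zero operator of order at most $\rho$ also solves a monic operator of order exactly $\rho$, obtained by multiplying on the left.

Abstract differential fields are related to arcs by the embedding theorem of Seidenberg \cite{Se}; see \cite{PPR} for this form.

\begin{theorem}[Seidenberg]\label{Seid}
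A differential field that is finitely generated, as a differential field, over $\Qb$ embeds over $\Qb$ into the field of meromorphic functions on a disc, with $\partial$ corresponding to $d/dt$.
\end{theorem}

\section{Countability in characteristic zero}\label{zero}

In this section $(K,\partial)$ is an algebraically closed differential field of characteristic zero. Its field of constants $k=\ker\partial$ is algebraically closed and contains $\Qb$. We fix a closed subvariety $X\subset\A_{g,k}$ and a monic operator $\D$ of order $\rho$.

For a split Shimura variety $M$ we put $X_M=\iota^{-1}(X)$. We write $x^j$ and $x^I$ for the components of $x\in M(K)$. Such a point is \emph{Hodge generic} if it lies on no proper special subvariety of $M$.

\subsection{Independent solutions}

\begin{proposition}[Bound for independent solutions]\label{bound}
Let $M$ be a split Shimura variety and let $I\neq\emptyset$ be a set of indices. Let $x_1,\dots,x_m\in X_M(K)$ be Hodge generic points whose images in $\A_g$ solve $\D$. Assume that:
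\begin{enumerate}
\item[(a)] $x_i^j\notin M_j(k)$ for all $i$ and all $j\in I$;
\item[(b)] for $i\neq i'$ and $j,j'\in I$, the pair $(x_i^j,x_{i'}^{j'})$ lies on no modular correspondence;
\item[(c)] for each $j\in I'$, the points $x_1^j,\dots,x_m^j$ are all equal or all lie in $M_j(k)$;
\item[(d)] $M_I\times\{x_i^{I'}\}\not\subset X_M$ for all $i$.
\end{enumerate}
Then $m<\rho+d$.
\end{proposition}

\begin{proof}
Let $L\subset K$ be the differential field generated over $\Qb$ by the coefficients of $\D$, the coefficients of equations of $X$, the coordinates of the $x_i$, and the coordinates of the bases annihilated by $\D$. Apply Theorem \ref{Seid} to $L$ and shrink the disc. The $x_i$ become arcs in $M$, the operator $\D$ has holomorphic coefficients, and the bases become holomorphic frames of the Hodge bundles. The elements of $L\cap k$ become complex numbers.

Special subvarieties are defined over $\Qb$ and the embedding is injective. Hence Hodge genericity and conditions (a)--(d) hold for the arcs. For a fixed $i$, Hodge genericity implies that no $x_i^j$ lies in a proper special subvariety, and that no two distinct components lie on a modular correspondence. Together with (a), (b) and Lemma \ref{indep}, this shows that the arc
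\[z=(x_1^I,\dots,x_m^I)\]
lies in no proper weakly special subvariety of $(M_I)^m$.

Let $\tau_i$ be a lift of $x_i$ to $D^+\subset\mathscr H_g^+$. The compact dual of $D^+$ is a closed subvariety of the Lagrangian Grassmannian, and it is the product of the compact duals of the $D_j$. Thus the components of $\tau_i$ indexed by $I$ are algebraic functions of the entries of $\tau_i$. Theorem \ref{AS} gives
\begin{equation}\label{lower}
\trdeg_\C\C(\tau_1,\dots,\tau_m,z)\geq m\dim M_I+1.
\end{equation}

We now bound the left side from above. The periods of a form annihilated by $\D$ are solutions of the scalar equation $\D y=0$. These solutions form a complex vector space of dimension $\rho$. Each $\tau_i$ is a quotient of two matrices of such periods, so
\[\trdeg_\C\C(\tau_1,\dots,\tau_m)\leq\rho.\]
By (c), the field $B=\C(x_1^{I'},\dots,x_m^{I'})$ equals $\C(x_1^{I'})$, and has transcendence degree at most $d$. By (d), the point $x_i^I$ lies on a proper closed subset of $M_I$ defined over $B$, namely the fibre of $X_M$ over $x_i^{I'}$. Therefore
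\begin{equation}\label{upper}
\trdeg_\C\C(\tau_1,\dots,\tau_m,z)\leq\rho+d+m(\dim M_I-1).
\end{equation}
Comparing \eqref{lower} and \eqref{upper} gives $m+1\leq\rho+d$.
\end{proof}

\subsection{The set of all solutions}

\begin{proposition}[Countability]\label{countable}
There are only countably many moving points of $X(K)$ that solve $\D$ and are $M$-exceptional for no split Shimura variety $M$.
\end{proposition}

\begin{proof}
Suppose that there are uncountably many. For each one, choose a special subvariety of least dimension that contains it. This dimension is positive, because the point is moving and special points are defined over $\Qb$. Lift the point to the corresponding split Shimura variety. The lift is Hodge generic by minimality.

There are only countably many split Shimura varieties. So we obtain one $M$ and an uncountable set $\Scal\subset X_M(K)$ of such lifts. After shrinking $\Scal$, we may assume that
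\[J=\{j:\ x^j\notin M_j(k)\}\]
does not depend on $x\in\Scal$. It is non-empty because the points are moving.

A map defined on an uncountable set is constant or injective on some uncountable subset. Shrinking $\Scal$ once for each index, we may assume that each map $x\mapsto x^j$ is constant or injective on $\Scal$. Let $I$ be the set of $j\in J$ for which it is injective.

\emph{Case $I=\emptyset$.} The component $a=x^J$ is the same for all $x\in\Scal$. The components $x^{J'}$ are then pairwise distinct points of $M_{J'}(k)$.

Let $Z\subset M_J$ be the Zariski closure of $a$ over $k$. It has positive dimension. Since $X_M$ and $x^{J'}$ are defined over $k$, we have $Z\times\{x^{J'}\}\subset X_M$ for every $x\in\Scal$. The Zariski closure of the infinite set $\{x^{J'}\}$ has an irreducible component $Z'$ of positive dimension, which contains $x^{J'}$ for some $x\in\Scal$. Then $x\in Z\times Z'\subset X_M$. Choosing curves in $Z_K$ and $Z'_K$ through the two components of $x$, we see that $\iota(x)$ is $M$-exceptional. This is a contradiction.

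\emph{Case $I\neq\emptyset$.} Modular correspondences are countable in number and finite over both factors. The maps $x\mapsto x^j$ are injective for $j\in I$. Hence, given $x\in\Scal$, there are only countably many $y\in\Scal$ such that $(x^j,y^{j'})$ lies on a modular correspondence for some $j,j'\in I$.

We can therefore choose $x_1,\dots,x_m\in\Scal$ one after another, with $m=\rho+d$, so that condition (b) of Proposition \ref{bound} holds. Conditions (a) and (c) hold by the definitions of $I$ and $J$. Condition (d) holds because the points $\iota(x_i)$ are not $M$-exceptional. This contradicts Proposition \ref{bound}.
\end{proof}

\section{Uniformity and large characteristic}\label{uniform}

\begin{proof}[Proof of Theorem \ref{main}]
Enumerate the split Shimura varieties, and let $\MM_n$ consist of the first $n$. Suppose that the theorem fails for some $g,D,\rho$. Then for every $n$ there are data $(K_n,\partial_n,X_n,\D_n)$ as in the statement, such that:
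\begin{itemize}
\item the characteristic of $K_n$ is zero, or exceeds $n$ and every $N_M$ with $M\in\MM_n$;
\item $X_n(K_n)$ contains a set $\Scal_n$ of $n$ moving solutions of $\D_n$, none of which is $\MM_n$-exceptional.
\end{itemize}

Fix a non-principal ultrafilter on $\mathbb N$, and let $(K,\partial)$ be the ultraproduct of the $(K_n,\partial_n)$. It is a differential field of characteristic zero and an $R$-algebra, so it contains $\Qb$. The ultraproduct $K^*$ of the algebraic closures $\overline{K_n}$ is algebraically closed. Let $\overline K\subset K^*$ be the algebraic closure of $K$, with the unique extension of $\partial$.

The forms of degree at most $D$ span a space of fixed finite dimension. So the $X_n$ are defined by a bounded number of equations with constant coefficients, and these equations define a subvariety $X\subset\A_g$ over $\ker\partial$. Likewise the $\D_n$ define a monic operator $\D$ of order $\rho$ over $K$.

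Let $\Scal\subset X(K)$ be the ultraproduct of the $\Scal_n$. It is uncountable. Indeed, after numbering each $\Scal_n$, the sequences $(\lceil\theta n\rceil)_n$ for $0<\theta<1$ give pairwise distinct elements.

Cover $\A_g$ by finitely many affine open sets on which the de Rham bundle has a basis adapted to the Hodge filtration. In these charts the Gauss--Manin connection is given by fixed matrices of one-forms. The conditions ``$x$ is moving'' and ``$x$ solves $\D$'' are therefore first-order in the language of differential fields, with parameters from $R$ and the coefficients of $\D$. By \L o\'s's theorem, every $x\in\Scal$ is a moving solution of $\D$.

By Proposition \ref{countable}, applied over $\overline K$, some $x=(x_n)\in\Scal$ is $M$-exceptional for some $M$. This is witnessed by a point $b$, or by two curves $Y,Y'$, defined over $\overline K\subset K^*$. Fix projective embeddings of the models of the $M_j$, and a bound for the degrees of equations of the witnesses. With this bound fixed, the existence of witnesses is a first-order condition on $x$ and the equations of $X$ in the language of algebraically closed fields. Here we use that dimension, geometric irreducibility and inclusion are constructible conditions in families.

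By \L o\'s's theorem for $K^*$, the point $x_n$ is $M$-exceptional for all $n$ in a member of the ultrafilter. But $M\in\MM_n$ for all large $n$, which contradicts the choice of $\Scal_n$.
\end{proof}

\section{Isogeny classes}\label{isog}

\subsection{Serre--Tate parameters}

Let $K$ be separably closed of characteristic $p$, and let $B$ be an ordinary abelian variety of dimension $g$ over $K$. After a choice of bases, its $p$-divisible group is an extension of $(\Q_p/\Z_p)^g$ by $\mu_{p^\infty}^g$. By Kummer theory, the class of this extension is a matrix $(q_{ij})$ with entries in $\widehat{K^\times}$. These are the Serre--Tate parameters.

Since $K^\times$ has no $p$-torsion, $\widehat{K^\times}$ is a torsion-free $\Z_p$-module. Its reduction modulo $p$ is $K^\times/K^{\times p}$. In particular, for any derivation $\partial$ of $K$, the logarithmic derivative $\partial\log q=\partial q/q$ is defined on $\widehat{K^\times}$ and depends only on $q$ modulo $p$.

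Let $\Lambda(B)\subset\widehat{K^\times}\otimes\Q$ be the $\Q_p$-span of the $q_{ij}$. By functoriality of the extension class, $\Lambda(B)$ is invariant under isogeny, and
\[\Lambda(B\times B')=\Lambda(B)+\Lambda(B').\]
If $B$ comes from $\Fb$, then the extension splits and $\Lambda(B)=0$.

\begin{lemma}[Katz]\label{katz}
There are a basis $\omega_1,\dots,\omega_g$ of $H^0(B,\Omega^1)$ and classes $e_1,\dots,e_g\in H^1_{\rm dR}(B/K)$ such that, for every derivation $\partial$ of $K$,
\[\nabla e_j=0,\qquad\nabla\omega_i=\sum_j(\partial\log q_{ij})\,e_j.\]
\end{lemma}

\begin{proof}
The $\omega_i$ restrict to the forms $dT/T$ on the factors of $\mu_p^g$. The $e_j$ are, up to sign, the lifts to the conjugate filtration of the Frobenius-fixed basis of $H^1(B,\mathcal O)$ determined by the \'etale part of $B[p]$.

These classes, together with $B$ and representatives of the $q_{ij}$ modulo $p$-th powers, are defined over a smooth connected $\Fb$-variety. The assertions become identities between sections of vector bundles on this variety, so they can be checked in the completion at a closed point. There the Kummer classes are the usual Serre--Tate coordinates, up to a sign convention. The identities are then the reduction modulo $p$ of the main theorem of \cite[3.7.1 and \S4]{Ka}.
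\end{proof}

\begin{proof}[Proof of Theorem \ref{ST}]
Take $c$ and $\MM$ from Theorem \ref{main} for the order $\rho+1$. Let $x_1,\dots,x_m$ be distinct points as in the statement. We show that $m\leq c$.

The common kernel of all derivations of $K$ is $K^p$. Since $x_\nu\notin X(K^p)$, the derivations that kill $x_\nu$ form a proper $K$-subspace of the space of all derivations. As $K$ is infinite, there is one derivation $\partial$ for which all the $x_\nu$ are moving. The variety $X$ is defined over $\ker\partial$.

Elements of $\widehat{K^\times}$ that are linearly independent modulo $p$ are linearly independent over $\Z_p$, because the module is torsion-free. Hence the image of $\Lambda\cap\widehat{K^\times}$ in $K^\times/K^{\times p}$ has dimension at most $\rho$ over $\F_p$. So there are $u_1,\dots,u_\rho\in K$ whose $\F_p$-span contains every $\partial\log q_{ij}(x_\nu)$.

The $\rho+1$ vectors $(\partial^ru_1,\dots,\partial^ru_\rho)\in K^\rho$, for $0\leq r\leq\rho$, are linearly dependent. Thus some monic operator $\D_0$ of order $\rho$ kills all the $u_\mu$. Put $\D=\D_0\partial$. By Lemma \ref{katz}, at each $x_\nu$ we have
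\[\D(\nabla)\,\omega_i=\sum_j\D_0(\partial\log q_{ij})\,e_j=0.\]
All the $x_\nu$ therefore solve $\D$, and Theorem \ref{main} gives $m\leq c$.
\end{proof}

\subsection{Proof of the uniform Andr\'e--Pink theorem}

We use the fact that homomorphisms between abelian varieties over a separably closed field do not change under extension of the field.

\begin{proof}[Proof of Theorem \ref{AP}]
Choose $c$ and $\MM$ large enough for Theorem \ref{main} with $\rho=2g^2$, and for Theorem \ref{ST} with $\rho=h^2$.

(1) We may assume that there is at least one point $x_0$ as in the statement, and replace $A$ by $A_{x_0}$. Then $x_0\notin X(k)$, since otherwise the original $A$ could be defined over $k$.

Let $K\subset\Omega$ be the separable closure of $k(x_0)$. The extension $k(x_0)/k$ is finitely generated of positive transcendence degree, so it has a non-zero $k$-derivation. This extends to a derivation $\partial$ of $K$ for which $x_0$ is moving.

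The kernel of an isogeny $A\to A_x$ of invertible degree is defined over $K$. So are the polarization and the level structure of $A_x$. Thus $x\in X(K)$, and the isogeny induces an isomorphism
\[(H_x,F_x,\nabla)\simeq(H_{x_0},F_{x_0},\nabla).\]
In particular $x$ is moving.

Choose a basis of $F_{x_0}$ and view it as one vector $\omega$ in the space $H_{x_0}^{\oplus g}$, of dimension $2g^2$. The vectors $\nabla^r\omega$ for $0\leq r\leq2g^2$ are linearly dependent. So $x_0$, and hence every $x$, solves one monic operator of order $2g^2$. Theorem \ref{main} applies.

(2) Let $K\subset\Omega$ be the separable closure of a finitely generated field over which $A$ is defined. Then
\[\bigcup_{m\in\Z}K^{p^m}=\overline K,\qquad\bigcap_{m\in\Z}K^{p^m}=k.\]
Over an algebraically closed field, the $N$-torsion of an ordinary abelian variety is the product of an \'etale group and a group of multiplicative type. Its subgroup schemes therefore do not change under extension of the field. It follows that $\Sigma\subset X(\overline K)$.

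A Frobenius twist of an abelian variety is isogenous to it, so $\Fr_q$ permutes $\Sigma$. Each $x\in\Sigma$ lies in $X(K^{p^m})\setminus X(K^{p^{m+1}})$ for a unique $m\in\Z$, and $\Fr_q$ increases $m$ by $f$. Hence every orbit has a representative with $-f<m\leq0$.

Fix such an $m$, and work over the separably closed field $K^{p^m}\supset K$. By Poincar\'e's reducibility theorem, $A_x$ is an isogeny factor of $A^n\times A_0$ over this field. Therefore $\Lambda(A_x)\subset\Lambda(A)$, and $\dim\Lambda(A)\leq h^2$. By Theorem \ref{ST}, at most $c$ of the representatives with this value of $m$ are not $\MM$-exceptional. Summing over the $f$ values of $m$ completes the proof.
\end{proof}

\section{The Torelli locus}\label{torelli}

\subsection{Endomorphisms at exceptional points}

For a split Shimura variety $M$, let $A_M$ be the abelian variety over its geometric generic point in characteristic zero.

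\begin{lemma}[Several simple factors]\label{factors}
If $M$ has $s\geq2$ factors, then $\End(A_M)\neq\Z$. If moreover $g$ is prime, then $A_M$ is not simple.
\end{lemma}

\begin{proof}
Let $V$ be the symplectic representation of $\G$, so that $\End(A_M)\otimes\Q=\End_\G(V)$. Since $V$ has only two Hodge types, at most one non-compact real simple factor of $\operatorname{Lie}\G^{\rm der}$ acts non-trivially on any irreducible constituent of $V_\C$ \cite[\S1.3]{De}. Both $\G_1$ and $\G_2$ have a non-compact real factor, and $V$ is faithful. So $V_\C$ has at least two non-isomorphic constituents, and $\End_\G(V)\neq\Q$.

Suppose that $A_M$ is simple. Then $V$ is irreducible over $\Q$, and the constituents of $V_\C$ are Galois conjugate. Hence $\operatorname{Lie}\G_1$ and $\operatorname{Lie}\G_2$ both act non-trivially on each of them. Each constituent is thus a tensor product of two spaces of dimensions $w_1,w_2\geq2$. This gives $2g=ew_1w_2$, where $e\geq2$ is the number of constituents. So $g$ is not prime.
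\end{proof}

For one simple factor we use the following results, from \cite[Proposition 4.7]{Pi} and \cite[Theorem 1.1]{Chen}.

\begin{theorem}[Pink]\label{pink}
Let $B$ be a complex abelian variety of dimension $g$ with $\End(B)=\Z$. Suppose that, for every odd $r>1$, the number $2g$ is neither an $r$-th power nor equal to $\binom{2r}{r}$. Then the Mumford--Tate group of $B$ is $\mathrm{GSp}_{2g}$.
\end{theorem}

\begin{theorem}[J.~Chen]\label{chen}
For $g\geq1000$, no special subvariety of positive dimension is contained in $\T_{g,\C}$ and contains the Jacobian of a smooth curve.
\end{theorem}

The values $5\leq g<1000$ that fail the hypothesis of Theorem \ref{pink} are the ten listed in Corollary \ref{Jac}.

\subsection{Proof of the result for Jacobians}

\begin{proof}[Proof of Corollary \ref{Jac}]
Take $\ell=3$, and let $\T$ be the closure of the Torelli locus in $\A_g$ over $\Z[1/3,\zeta_3]$. Smooth curves lift to characteristic zero, so the fibres of $\T$ contain all Jacobians of smooth curves. These fibres have degree at most some fixed $D$, and in characteristic $p$ they are defined over $\F_{p^2}$.

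Take $c$ and $\MM$ from Theorem \ref{AP} with $h=g$. Since $\MM$ is finite, we may enlarge $c$ so that the following holds for each $M\in\MM$: if $\iota(M)\subset\T$ in some characteristic $p>c$, then $\iota(M)\subset\T$ in characteristic zero.

Let $x$ be an $M$-exceptional point of a fibre of $\T$, with $M\in\MM$. Then $x\in\iota(M)$. The model of $M$ is smooth with irreducible fibres, so $A_x$ is a specialization of $A_M$. Hence $\End(A_M)$ embeds in $\End(A_x)$, taken over an algebraically closed field.

We claim that $\End(A_M)\neq\Z$, and that $A_M$ is not simple if $g\geq1000$ is prime. For $s\geq2$ this is Lemma \ref{factors}. For $s=1$, Definition \ref{exceptional} forces $\iota(M)\subset\T$, and by the choice of $c$ this inclusion holds in characteristic zero. There are two cases.
\begin{itemize}
\item If $g<1000$, then $\iota(M)$ is a proper special subvariety, because $\T_g\neq\A_g$ for $g\geq4$. Theorem \ref{pink} gives $\End(A_M)\neq\Z$.
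\item If $g\geq1000$, then by Theorem \ref{chen} the subvariety $\iota(M)$ contains no Jacobian of a smooth curve. So $A_M$ is the Jacobian of a reducible stable curve of compact type, and it is not simple.
\end{itemize}
This proves the claim.

Simplicity and the condition $\End=\Z$ are invariant under isogeny. Under the hypotheses of the corollary, no point of $\T$ isogenous to $A$ is therefore $\MM$-exceptional. When $A$ is ordinary, no such point is defined over $\Fb$, since an abelian variety isogenous to an ordinary one over $\Fb$ is itself defined over $\Fb$.

Theorem \ref{AP} now bounds by $c$ the number of points of $\T$ in case (1), and by $2c$ the number of their orbits under $\Fr_{p^2}$ in case (2). By Torelli's theorem, non-isomorphic curves give distinct points of $\T$. So $c(g)=2c$ has the required properties.
\end{proof}

\end{document}
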